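\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}

\title{Decomposing Coverings into Almost Linearly Many Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every vertex subset of a hypergraph can be split in two so that each part gets a fixed fraction, however small, of every large edge. We prove that the vertices can then be $k$-colored so that every edge of size at least $k^{1+o(1)}$ contains all colors. Repeated splitting gives only $k^c$, with an exponent that depends on the fraction. If the Delaunay graphs have linearly many edges, our bound improves to $k\cdot 2^{O(\log^* k)}$. Up to these factors, this answers a question of Keszegh and P\'alv\"olgyi for all families with a linear self-coverability function. We also show that no linear bound holds for octants, or for homothets of a triangle, once the sets have durations.
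\end{abstract}

\section{Introduction}

For a family of finite hypergraphs, $m_k$ denotes the least $m$ such that every member has a $k$-coloring of its vertices in which each edge of size at least $m$ contains all $k$ colors. If the vertices are sets and each edge consists of the sets containing a point, this says that every $m_k$-fold covering decomposes into $k$ coverings. A central conjecture of the area \cite{PPT,survey} is that $m_2<\infty$ implies $m_k=O(k)$ for every family that is {\em hereditary}, i.e., closed under deleting vertices and edges.

The standard way from two colors to many is to find a two-coloring that divides the edges in a bounded ratio, and to apply it again inside each color class \cite{colorful,KPself,AKV}. Every round loses a constant factor, so the outcome is a polynomial whose degree depends on the ratio. We show that these losses need not accumulate.

\begin{definition}
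Let $0<\alpha\le 1/2$ and $\beta\ge 1$. A hypergraph is {\em $(\alpha,\beta)$-splittable} if every set $X$ of vertices can be partitioned into two parts, each of which contains at least $\alpha|e\cap X|-\beta$ vertices of every edge $e$. It is {\em $\Delta$-sparse} if for every $X$ at most $\Delta|X|$ two-element sets have the form $e\cap X$.
\end{definition}

Repeated splitting gives $m_k=O(k^{\log(1/\alpha)})$; logarithms are to base $2$. Our main theorem, proved in Section~\ref{sec:general}, brings the exponent down to $1+o(1)$ for every $\alpha$, with no geometric assumption.

\begin{thm}\label{thm:general}
For any fixed $\alpha$ and $\beta$, the family of $(\alpha,\beta)$-splittable hypergraphs has $m_k\le k\cdot 2^{O((\log\log k)^2)}$.
\end{thm}

Sparsity holds, for example, whenever the Delaunay graphs are planar. In Section~\ref{sec:sparse} we use it to get much closer to a linear bound.

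\begin{thm}\label{thm:sparse}
For any fixed $\alpha$, $\beta$ and $\Delta$, the family of $(\alpha,\beta)$-splittable $\Delta$-sparse hypergraphs has $m_k\le k\cdot 2^{O(\log^* k)}$.
\end{thm}

Keszegh and P\'alv\"olgyi \cite{KPself} proved that $m_k$ is polynomial for self-coverable families with finite $m_2$, and asked whether it is always linear. Call a family {\em linearly self-coverable} if there is a constant $r$ such that for every edge $e$ and every $Z\subseteq e$, the set $e\setminus Z$ is a union of at most $r(|Z|+1)$ edges.

\begin{cor}\label{cor:self}
A linearly self-coverable hereditary family with $m_2<\infty$ has $m_k\le k^{1+o(1)}$. If it is also $\Delta$-sparse for some $\Delta$, then $m_k\le k\cdot 2^{O(\log^* k)}$.
\end{cor}

The second bound applies to coloring points with respect to the homothets of a triangle or of a square. The published bounds for these are $O(k^{4.09})$ \cite{KP} and $O(k^{8.75})$ \cite{AKV}.

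Our results fall short of the conjecture in two ways: the bounds are slightly superlinear, and being splittable is stronger than having finite $m_2$. For arbitrary hereditary families, Berge \cite{Berge} showed that $m_2=2$ implies $m_k=k$. P\'alv\"olgyi showed that the natural extension $m_k\le(k-1)(m_2-1)+1$ is false \cite{P1,P2}, and that hereditary colorability yields $\eps$-nets of size $O(1/\eps)$ \cite{P3}. Our Lemma~\ref{lem:nbhd}, which uses only two-colorability, is in the spirit of the latter result.

Our last theorem concerns the {\em sensor cover problem}, the weighted form of cover decomposition. Each set has a positive {\em duration}, and a {\em schedule} makes it active during a half-open time interval of that length. A schedule has {\em lifetime} at least $T$ if every target point lies in an active set at all times in $[0,T)$. The {\em load} $L$ is the minimum, over the targets, of the total duration of the sets containing the target. Gibson and Varadarajan \cite{GV} proved that lifetime $\Omega(L)$ is always attainable for translates of a convex polygon. This does not extend to homothets.

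\begin{thm}\label{thm:durations}
For arbitrarily large $n$ there are $n$ homothets of a given triangle with durations, and finitely many targets, for which every schedule has lifetime at most $(2+o(1))L/\log\log n$. The same holds for translates of an octant in $\mathbb R^3$.
\end{thm}

Since octants have $m_2\le 9$ \cite{KP}, the weighted analogue of the conjecture is false. The construction is in Section~\ref{sec:durations}, and Corollary~\ref{cor:self} is derived in Section~\ref{sec:self}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Fix $\alpha$ and $\beta$; all constants may depend on them. Put $a=\log(1/\alpha)\ge 1$, $h=\lfloor\beta/\alpha\rfloor+1$ and $D=2h$. All hypergraphs in this section and the next are $(\alpha,\beta)$-splittable, a property preserved by deleting vertices and edges.

When $X$ is split, every edge with at least $h$ vertices in $X$ meets both parts. Hence no set of $D$ vertices is shattered. We use the packing theorem of Haussler \cite{H} in the following form. A family of subsets of a set $Y$ with VC-dimension at most $D$ has $O((|Y|/y)^D+1)$ members such that every member differs from one of them in at most $y$ elements. We call these members {\em representatives at distance $y$}.

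The plan is to cut the vertex set into classes, decompose each class by induction, and hand out the resulting pieces to the colors at random. Each edge then misses only a few colors. Many of its vertices can narrow the missing colors down to a short list, and we use these vertices to repair the coloring.

\begin{obs}\label{obs:split}
If $K$ is a power of two, then every $X$ can be partitioned into $K$ parts such that each edge $e$ has at least $K^{-a}|e\cap X|-2\beta$ and at most $K^{-\alpha}|e\cap X|+\beta/\alpha$ vertices in each part.
\end{obs}
\begin{proof}
One split turns a count $x$ into a count between $\alpha x-\beta$ and $(1-\alpha)x+\beta$. Iterate, using $\alpha\le 1/2$ and $1-\alpha\le 2^{-\alpha}$.
\end{proof}

\begin{obs}\label{obs:ratio}
Let $n\ge 2\beta/\alpha$. Suppose that every hypergraph with edge sizes in $[\alpha n/2,\,2n/\alpha]$ has $q$ disjoint vertex sets, each containing at least $z$ vertices of every edge. Then every hypergraph has $q$ disjoint vertex sets, each containing at least $z$ vertices of every edge of size at least $n$. This also holds within the $\Delta$-sparse hypergraphs.
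\end{obs}
\begin{proof}
Use induction on the number of vertices. We may assume that some edge has size at least $n$, so splitting the vertex set gives two nonempty parts. Edges of size at least $2n/\alpha$ have at least $n$ vertices in the second part, where we apply induction. The other edges of size at least $n$ have between $\alpha n/2$ and $2n/\alpha$ vertices in the first part, where we apply the assumption to these edges only. Unite the two systems of sets in pairs.
\end{proof}

The next lemma does the repairing. It is very wasteful, but the waste is governed by the length of the lists and not by the number of colors.

\begin{lem}\label{lem:repair}
For every positive integer $d$ and every $0<\gamma<1$ there is a $0<\delta\le1/2$ such that the following holds whenever $K$ is a sufficiently large power of two and $K\le N^\delta$. Let the vertices be partitioned into classes $X_1,\dots,X_K$, and let each vertex have a list of at most $K^d$ colors from a palette of at most $N$ colors. Then there are disjoint sets $R_i$, one for each color $i$, with the following properties for every edge $e$.
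\begin{enumerate}
\item[(i)] If $i$ is on the lists of at least $N/K^2$ vertices of $e$, then $|e\cap R_i|\ge N^{1-\gamma}$.
\item[(ii)] The union $R$ of the sets $R_i$ satisfies $|e\cap X_s\cap R|\le K^{-\alpha}|e\cap X_s|+N/K^2$ for every $s$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b=\lceil a(d+1)\rceil+4$, $w=K^b$ and $\delta=\gamma/(2b(a+1))$. Group the colors into $Q\le 2N/w$ {\em bundles} of at most $w$ colors each, and replace each color on a list by its bundle.

We shorten the lists in a knockout tournament. In one round, each vertex pairs up the bundles on its list, leaving at most one unpaired. For every two bundles $B,B'$ we split the set of vertices at which $B$ is paired with $B'$. The first part discards $B'$ and the second part discards $B$. If $x$ vertices of an edge list $B$ before the round, then at least $\alpha x-\beta Q$ do so after it. After $d\log K$ rounds every list has at most one entry. If $e$ and $i\in B$ are as in (i), then the number of vertices of $e$ that still list $B$ is at least
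\[
K^{-ad}\cdot N/K^2-2\beta Q\ \ge\ NK^{-ad-2}/2 .
\]

Next, for each $s$ and $B$, divide the vertices of $X_s$ that list $B$ into $K$ parts by Observation~\ref{obs:split}, and keep one part. At most $K^{-\alpha}|e\cap X_s|+Q\beta/\alpha$ vertices of $e\cap X_s$ are kept, which gives (ii). In the situation of (i), at least $NK^{-a(d+1)-2}/2-2\beta K\ge N/w$ vertices of $e$ are kept for $B$.

Finally, divide the vertices kept for $B$ into $w$ parts by Observation~\ref{obs:split}, and let each color of $B$ take one part. As $w^{a+1}\le N^{\gamma/2}$, each part contains at least $N/w^{a+1}-2\beta\ge N^{1-\gamma}$ vertices of $e$.
\end{proof}

To write short lists, a vertex needs some information about the edges through it. We extract this from the colorability of random samples. That a sample has too few colorings to escape a rich family of edges is an idea used, for instance, in \cite{CPST}.

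\begin{lem}\label{lem:nbhd}
For every $\Lambda\ge1$ there is a $\theta>0$ such that the following holds for large $N$. If all edge sizes are in $[N/\Lambda,N]$, then each vertex $v$ can be assigned a set $\Gamma(v)$ of at most $N/\theta$ vertices so that every edge $e$ has at least $\theta N$ vertices $v$ with $|e\cap\Gamma(v)|\ge\theta N$.
\end{lem}
\begin{proof}
For a probability distribution $\mu$ on the edges, let $w(v)$ be the probability that the edge contains $v$, and $w(u,v)$ the probability that it contains both $u$ and $v$. Put
\[
\Gamma_\mu(v)=\{u: w(u,v)\ge\vartheta\, w(v)>0\},
\]
where $\vartheta>0$ is a small constant. Since $\sum_u w(u,v)\le Nw(v)$, this set has at most $N/\vartheta$ elements. We claim that a $\mu$-random edge contains on average at least $\vartheta N^2$ pairs $(u,v)$ with $u\in\Gamma_\mu(v)$.

The claim implies the lemma. By the minimax theorem it yields a random system of sets $\Gamma'(v)$, each of size at most $N/\vartheta$, such that $\sum_{u,v\in e}\Pr(u\in\Gamma'(v))\ge\vartheta N^2$ for every edge $e$. Let $\Gamma(v)$ consist of those $u$ for which this probability is at least $\vartheta/2$. Then $|\Gamma(v)|\le 2N/\vartheta^2$, and every edge contains at least $\vartheta N^2/2$ pairs with $u\in\Gamma(v)$. Thus $\theta=\vartheta^2/4$ works.

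Suppose that the claim fails for some $\mu$. We will choose a small constant $\lambda\le1$ first, and $\vartheta$ after it. Sample each vertex independently with probability $p=\lambda/N$. Color the sample red and blue by a fixed rule, so that every edge with at least $h$ sampled vertices gets both colors. Order the vertices by decreasing $w$, and reveal their states (red, blue or absent) in this order. Let $r_v$ and $b_v$ be the conditional probabilities that $v$ is red and blue, given the earlier states.

\smallskip
{\em Many vertices can still become red.}
Compare the law of the first $j$ states with the product law that has probabilities $(p/2,p/2,1-p)$. The likelihood ratio is at most $2$ to the number of sampled vertices among them, so the Kullback--Leibler divergence is at most $pj\ln2$. Let $I_v$ be the divergence of $(r_v,b_v,1-r_v-b_v)$ from $(p/2,p/2,1-p)$. The chain rule and summation by parts give
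\[
\sum_v w(v)\,\E I_v\ \le\ p\ln 2\cdot\sum_v w(v).
\]
If $r_v,b_v<p/100$, then with $s=r_v+b_v$ we have $I_v\ge s\ln(s/p)+p-s\ge 0.9p$. As $\ln2/0.9<0.8$, for one of the colors, say red, the indicator $F_v$ of the event $r_v\ge p/100$ satisfies
\begin{equation}\label{eq:start}
\sum_v w(v)\,\E F_v\ \ge\ \frac1{10}\sum_v w(v)\ \ge\ \frac N{10\Lambda}.
\end{equation}

Put $p'=p/100$ and $\zeta=p'N=\lambda/100$. If $F_v=1$ and $v$ is red, {\em mark} $v$ with probability $p'/r_v$, using independent randomness. Let $\xi_v$ be the indicator that $v$ is marked. Given all earlier states and marks, $\xi_v$ has expectation $p'F_v$.

Let $A_t(e)$ be the number of $t$-sets of marked vertices of $e$, and let $A_t(e,v)$ be the number of those lying entirely before $v$. Then $\E A_t(e)\le\zeta^t$. Also, $A_t(e)^2$ is at most $4$ to the number of marks in $e$, so $\E A_t(e)^2\le(1+3p')^N\le2$.

\smallskip
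{\em Marks accumulate in the edges.}
Define
\[
T_t=\sum_e\mu(e)\sum_{v\in e}\E\big[A_t(e,v)F_v\big],\qquad \eta_0=\frac1{10\Lambda},\qquad \eta_{t+1}=\frac{\eta_t^2}8 .
\]
We show by induction that $T_t\ge\eta_tN\zeta^t$ for $t<h$. The case $t=0$ is \eqref{eq:start}. For $u<v$ put $G_{uv}=\sum_{e\ni u,v}\mu(e)A_t(e,u)$. This is determined by the marks before $u$, and $\E G_{uv}^2\le 2w(u,v)^2$. We have
\[
T_{t+1}\ \ge\ \sum_v\E\Big[F_v\sum_{u<v,\ u\notin\Gamma_\mu(v)}G_{uv}\,\xi_u\Big].
\]

First we replace $\xi_u$ by $p'F_u$. For fixed $v$, the terms $G_{uv}(\xi_u-p'F_u)$ are martingale differences. Their sum over $u<v$, $u\notin\Gamma_\mu(v)$, has second moment at most
\[
2p'\sum_{u\notin\Gamma_\mu(v)}w(u,v)^2\ \le\ 2p'N\vartheta\, w(v)^2\ \le\ \vartheta\, w(v)^2 .
\]
So the replacement changes the right-hand side by at most $\sqrt\vartheta\sum_v w(v)\le\sqrt\vartheta N$. Since the claim fails, adding back the terms with $u\in\Gamma_\mu(v)$ changes it by at most $p'\vartheta N^2\le\sqrt\vartheta N$. Therefore
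\[
T_{t+1}\ \ge\ p'\sum_e\mu(e)\,\E\sum_{\substack{u,v\in e\\ u<v}}A_t(e,u)F_uF_v\ -\ 2\sqrt\vartheta N .
\]
Among the vertices $u\in e$ with $F_u=1$, all but at most $2\eta_tN/3$ are followed by at least $\eta_tN/2$ other such vertices. The exceptions contribute at most $2\eta_tN\zeta^t/3$ to $T_t$. Thus
\[
T_{t+1}\ \ge\ p'\cdot\frac{\eta_tN}2\cdot\frac{\eta_tN\zeta^t}3-2\sqrt\vartheta N\ \ge\ \eta_{t+1}N\zeta^{t+1},
\]
provided that $\vartheta$ is small enough in terms of $\lambda$.

\smallskip
{\em The contradiction.}
We now have $\sum_e\mu(e)\,\E A_h(e)=p'T_{h-1}\ge\eta_{h-1}(\lambda/100)^h$. On the other hand, an edge with $h$ red vertices also has a blue one. So if $e$ has $y$ sampled vertices, then $A_h(e)\le(h+1)\binom y{h+1}$, and hence $\E A_h(e)\le\lambda^{h+1}$. This is a contradiction if $\lambda<\eta_{h-1}100^{-h}$.
\end{proof}

Now we can finish the proof of Theorem~\ref{thm:general}. Let $\kappa(x)$ be the largest number such that every hypergraph has $\kappa(x)$ disjoint vertex sets, each meeting all edges of size at least $x$. Let $\rho(n)=\sup_{1\le x\le n}x/\kappa(x)$, so $1\le\rho(n)\le n$. We show that for a constant $\tau>0$ and all large $n$,
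\begin{equation}\label{eq:rec}
\kappa(n)\ \ge\ \frac n{\rho(n^{1-\tau})\,(\log n)^{O(1)}} .
\end{equation}
This gives $\rho(n)\le\rho(n^{1-\tau})(\log n)^{O(1)}$. After $O(\log\log n)$ iterations we get $\rho(n)\le 2^{O((\log\log n)^2)}$, and the theorem follows.

By Observation~\ref{obs:ratio} we may assume that the edge sizes are in $[\alpha^2N/4,N]$, where $N=2n/\alpha$. Take $\theta$ and $\Gamma$ from Lemma~\ref{lem:nbhd}, and take $\delta$ from Lemma~\ref{lem:repair} with $d=D+2$ and $\gamma=1/2$. Let $K$ be the largest power of two not exceeding $N^\delta$. Put $\tau=\alpha\delta/2$, $\rho=\rho(n^{1-\tau})$ and $\ell=\log N$. We will use
\[
q=\Big\lceil\frac{\theta N}{8\rho\,\ell^{a+3}}\Big\rceil
\]
colors. We may assume that $q\ge2$, so that $q\le\theta N/(4\rho\,\ell^{a+3})$.

By Observation~\ref{obs:split}, partition the vertices into classes $X_1,\dots,X_K$, each containing at most $n^{1-\tau}$ vertices of any edge. A {\em scale} is a power of two in $[\theta N/(4K),\,n^{1-\tau}]$; there are at most $\ell$ scales. Let $W$ be a subset of an edge with $|W|\ge\theta N$. At least half of $W$ lies in classes that contain at least $\theta N/(2K)$ of its elements. Hence there is a scale $x$ for which
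\begin{equation}\label{eq:scale}
\text{at least $\theta N/(4x\ell)$ classes contain at least $x$ elements of $W$ each.}
\end{equation}

For every scale $x$, give each class $t_x=\lceil x/(\rho\,\ell^{a+1})\rceil$ {\em tickets} of that scale. Assign all tickets to colors independently and uniformly at random. Any set of at least $\theta N/(4x\ell)$ classes has at least $q\ell$ tickets of scale $x$. The probability that $K$ given colors receive none of these is at most $e^{-K\ell}$. There are at most $\ell\,2^Kq^K<e^{K\ell}$ ways to choose the scale, the classes and the $K$ colors. So we can fix an assignment in which, for every scale and every such set of classes, fewer than $K$ colors receive none of these tickets.

For each vertex $v$, consider the sets $e\cap\Gamma(v)$ of size at least $\theta N$, and choose $O(K^D)$ representatives among them at distance $\theta N/(8K)$. For each representative fix a scale $x$ and a set of classes as in \eqref{eq:scale}. Put on the list of $v$ the colors that received no ticket of scale $x$ from these classes. The lists have at most $K^{D+2}$ entries. Apply Lemma~\ref{lem:repair}, and give $R_i$ the color $i$.

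It remains to redeem the tickets. By Observation~\ref{obs:split}, divide each $X_s\setminus R$ into at most $2\ell$ layers, and assign a different layer to each scale. Suppose that an edge has at least $x/2$ vertices in $X_s$, where $x$ is a scale. By (ii) it has at least $x/5$ vertices in $X_s\setminus R$, and so at least $x/\ell^{a+1}$ in each layer. By the definition of $\rho$, the layer of scale $x$ contains $t_x$ disjoint sets that meet all such edges. Match these sets with the tickets of $X_s$ of scale $x$, and give each set the color of its ticket.

Take an edge $e$ and a color $i$. At least $\theta N$ vertices $v\in e$ have $|e\cap\Gamma(v)|\ge\theta N$. If they all list $i$, then $e$ meets $R_i$ by (i). Otherwise take one that does not, and let $x$ be the scale of the representative of $e\cap\Gamma(v)$. Some class $X_s$ contains at least $x$ elements of this representative and has a ticket of scale $x$ and color $i$. Then $|e\cap X_s|\ge x-\theta N/(8K)\ge x/2$, so $e$ meets the set matched with this ticket. This proves \eqref{eq:rec} and Theorem~\ref{thm:general}.\qed

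\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

In this section all hypergraphs are also $\Delta$-sparse, with $\Delta\ge1$, and constants may depend on $\Delta$. Sparsity lets a vertex see every edge through it up to its own position. We use this to make the loss in an induction step so small that the losses have a bounded sum.

Two vertices are {\em neighbors} if some edge contains both. A set is {\em $N$-thin} if it can be partitioned into $N$ possibly empty parts, none of which contains two neighbors. The following is a standard application of the Clarkson--Shor method \cite{CS}; compare \cite{ACCLS}.

\begin{obs}\label{obs:order}
Let $N\ge2$ be an integer. If every edge has at most $N$ vertices in $X$, then $X$ can be ordered so that each vertex has at most $6\Delta N$ earlier neighbors. In particular, $X$ is $\lfloor 6\Delta N+1\rfloor$-thin.
\end{obs}
\begin{proof}
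Sample the vertices of a set $Y\subseteq X$ independently with probability $1/N$. Each pair of neighbors in $Y$ is the intersection of the sample with an edge with probability at least $1/(3N^2)$. By sparsity there are at most $3\Delta N|Y|$ such pairs, so some vertex has at most $6\Delta N$ neighbors in $Y$. This gives the order, and greedy coloring gives the partition.
\end{proof}

\begin{lem}\label{lem:thin}
For every $\eps>0$ there are $c>0$ and $N_0$ such that for every power of two $N\ge N_0$ there is a power of two $q$, with $N\cdot 2^{-O((\log\log N)^2)}\le q\le N$, for which the following holds. Every $N$-thin set $X$ contains $q$ disjoint sets, each of which has at least
\[
\frac cq\,\big(|e\cap X|-\eps N\big)
\]
vertices in every edge $e$.
\end{lem}
\begin{proof}
Let $N_0$ be a large power of two, $c=1/N_0$ and $\gamma=1/(4a)$. We use induction on $N$. We maintain $q\ge N^\gamma$, and prove the bound with some $\eps_N$ in place of $\eps$. At the end we check that $\eps_N\le\eps$.

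If $N<N_0^2$, let $q$ be the largest power of two not exceeding $N^{1/(2a)}$. Observation~\ref{obs:split} gives $q$ sets with at least $q^{-a}(|e\cap X|-2\beta\sqrt N)$ vertices in each edge. As $q^{-a}\ge c$, we can take $\eps_N=\eps/2$.

Now let $N\ge N_0^2$, and delete the vertices outside $X$. Take $\delta$ from Lemma~\ref{lem:repair} with this $\gamma$ and $d=D+3$. Let $K$ be the largest power of two not exceeding $N^\delta$, and let $u$ be the smallest power of two that is at least $\log^3N$. Put $N'=N/K\ge N_0$ and $\eta=1/\log N$. Let $t$ be the number of sets that induction provides for $N'$, and define
\[
q=Kt/u .
\]
Then $t\ge u$ and $N^\gamma\le q\le N$. Partition $X$ into $N'$-thin classes $X_s$, $s\in\mathbb Z_K$. The {\em profile} of a subset $W$ of an edge is the vector $(|W\cap X_s|/N')_s\in[0,1]^K$.

Each color will take one piece from each of $u$ classes, chosen to form an averaging sampler in the sense of \cite{Z}. Choose $t/u$ sequences from $\mathbb Z_K^u$ independently and uniformly. Adding the same element of $\mathbb Z_K$ to all entries of a sequence gives a {\em shift} of it. Assign the $q$ shifts to the $q$ colors. Each class then occurs exactly $t$ times. For $y\in[0,1]^K$, write $\bar y$ for the average of all coordinates, and $y^{(i)}$ for the average over the $u$ entries of color $i$. Call $i$ {\em bad} for $y$ if $y^{(i)}<\bar y-2\eta$.

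We can choose the sequences so that every $y$ has fewer than $K^2$ bad colors. Indeed, round $y$ down to multiples of $\eta$, which leaves at most $(1/\eta+1)^K<N^K$ vectors. A bad color falls more than $\eta$ below the average of the rounded vector. By Hoeffding's inequality, a given shift does so with probability at most $e^{-2\eta^2u}\le N^{-2}$. So for a fixed rounded vector, the probability that $K$ of the sequences have such a shift is at most $(tKN^{-2})^K\le N^{-K}$. The union bound gives the required choice.

Order $X$ by Observation~\ref{obs:order}, and let $\Gamma(v)$ consist of $v$ and its earlier neighbors. Choose $O((K/\eta)^D)$ representatives at distance $\eta N'$ among the sets $e\cap\Gamma(v)$. The list of $v$ consists of the colors that are bad for the profile of some representative, so it has at most $K^{D+3}$ entries.

Apply Lemma~\ref{lem:repair}. By (ii), $R$ contains at most $\eta N'$ vertices of each set $e\cap X_s$. Apply induction to each $X_s\setminus R$, and match the $t$ resulting pieces with the $t$ occurrences of $s$. Color $i$ receives $R_i$ and its $u$ pieces.

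Let $e$ be an edge with profile $y$, and let $i$ be a color. If $y^{(i)}\ge\bar y-6\eta$, then the number of vertices of $e$ in the pieces of color $i$ is at least
\[
\frac ct\,uN'\big(y^{(i)}-\eta-\eps_{N'}\big)\ \ge\ \frac cq\big(|e|-(\eps_{N'}+7\eta)N\big).
\]
Otherwise $|e|>6\eta N$. Let $v$ be one of the last $\lceil\eta N'\rceil$ vertices of $e$. Then $e\cap\Gamma(v)$ differs from $e$ in at most $\eta N'$ vertices. So the profile of its representative differs from $y$ by at most $2\eta$ in each coordinate, and $i$ is bad for that profile. Thus at least $\eta N'\ge N/K^2$ vertices of $e$ list $i$. By (i), $|e\cap R_i|\ge N^{1-\gamma}\ge N/q\ge c|e|/q$.

We may therefore take $\eps_N=\eps_{N'}+7/\log N$. Since $\log N'\le(1-\delta/2)\log N$, these increments sum to $O(1/\log N_0)$, which is at most $\eps/2$ for large $N_0$. There are $O(\log\log N)$ steps, and each multiplies $N/q$ by at most $2\log^3N$. This gives the lower bound on $q$.
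\end{proof}

Write $M(n)=2^{(\log\log n)^3}$. The lemma gives a partition that is optimal up to a constant factor, as long as the parts are not too small.

\begin{prop}\label{prop:balanced}
There is a $0<c\le1/2$ such that for large $n$ and every $k\le n/M(n)$, the vertices can be $k$-colored so that every edge of size at least $n$ has at least $cn/k$ vertices of each color.
\end{prop}
\begin{proof}
By Observation~\ref{obs:ratio} we may assume that the edge sizes are in $[\alpha n/2,\,2n/\alpha]$. By Observation~\ref{obs:order} the vertex set is $N$-thin for a power of two $N$ with $n\le N=O(n)$. Apply Lemma~\ref{lem:thin} with a constant $\eps$ such that $\eps N\le\alpha n/4$. We get $q\ge n/M(n)$ disjoint sets, each with $\Omega(n/q)$ vertices in every edge. Give each color $\lfloor q/k\rfloor$ of them.
\end{proof}

Now define $\kappa$ as before, but for sparse hypergraphs. Apply the proposition with $k=\lfloor n/M(n)\rfloor$, and put $n'=cn/k$, so that $1\le n'\le M(n)$. Decomposing each color class further gives $\kappa(n)\ge k\,\kappa(n')$, that is,
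\[
\kappa(n)/n\ \ge\ c\,\kappa(n')/n' .
\]
As $M(M(n))\le\log n$ for large $n$, we reach a bounded size after $O(\log^*n)$ such steps. Hence $\kappa(n)\ge n\cdot 2^{-O(\log^*n)}$, which proves Theorem~\ref{thm:sparse}.\qed

\section{A covering with no long schedule}\label{sec:durations}

Here we prove Theorem~\ref{thm:durations}. We use a variant of the tree hypergraph of Pach, Tardos and T\'oth \cite{PTT} in which each sibling edge also contains the ancestors.

Take a rooted tree in which every non-leaf has $b\ge2$ children. We assign a triangle to each node other than the root, and a small disk to each node, starting with any disk for the root. Inside the disk of a non-leaf $v$, place $b$ equal small homothets, shifted by tiny distinct amounts parallel to one side. These are the triangles of the children of $v$. They have a common interior point, which we make a target. Near the vertex opposite to that side, each of them contains a disk that is disjoint from the other $b-1$ triangles; this is the disk of the child. Finally, put a target in the disk of each leaf.

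The target of a leaf lies exactly in the triangles on its path from the root. The target of a non-leaf $v$ lies exactly in the triangles on the path to $v$ and in the triangles of the children of $v$.

Let $J\ge2$ and $b=J2^{J-1}$, and let the tree have $2^J-1$ levels below the root. Label the levels from top to bottom by the integers $1,\dots,2^J-1$: first the odd numbers, then the odd multiples of $2$, then the odd multiples of $4$, and so on. If the label of a level is an odd multiple of $2^j$, its triangles get duration $2^j$. A path to a leaf has total duration $\sum_{j<J}2^{J-j-1}2^j=b$, and the children of a node have total duration at least $b$. So $L=J2^{J-1}$.

Suppose that some schedule covers all targets throughout $[0,2^J]$. We walk down from the root, keeping the following invariant: no triangle on the path so far is active at time $2^J$, or at a time that labels a lower level.

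Let $v$ be the current node, and let the next level have label $z$, an odd multiple of $2^j$. The target of $v$ is covered at time $z$. By the invariant, some child of $v$ is active at time $z$, and we move to this child. Its interval is half-open of length $2^j$, so it contains no other multiple of $2^j$. The time $2^J$ and all labels of lower levels are such multiples, so the invariant persists.

We end at a leaf whose target is uncovered at time $2^J$, a contradiction. Thus the lifetime is at most $2^J=2L/J$. The number $n$ of triangles is between $b^{2^J-1}$ and $b^{2^J}$, so $\log\log n=J+O(\log J)$. This proves the theorem for triangles. It also proves it for octants, because the homothets of an equilateral triangle are the sections of the translates of an octant by a plane.\qed

\section{Self-coverable families}\label{sec:self}

To prove Corollary~\ref{cor:self}, take a member of the family and a vertex set $X$. Color $X$ red and blue so that every edge with at least $m_2$ vertices in $X$ gets both colors. Let $Z$ be the set of blue vertices of an edge $e$. Then $e\setminus Z$ is a union of at most $r(|Z|+1)$ edges. None of these has a blue vertex, so each has fewer than $m_2$ vertices in $X$. We may assume $r\ge2$, and we get
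\[
|e\cap X|\ \le\ rm_2(|Z|+1).
\]
The same holds for red. So the hypergraph is $(1/(rm_2),1)$-splittable, and Theorems~\ref{thm:general} and~\ref{thm:sparse} apply.\qed

\medskip
Now consider points and the open homothets of a convex polygon. A small perturbation of the points preserves all edges. So we may assume that no two points lie on a line parallel to a side and no four lie on the boundary of a homothet. The Delaunay graph of every subset is then planar, so the hypergraph is $3$-sparse.

Keszegh and P\'alv\"olgyi \cite{KPself} proved that for any $t$ interior points, a closed homothet is a union of $O(t+1)$ closed homothets whose interiors avoid these points. Each of the covering homothets has at most three of our points on its boundary, and single points are edges. Hence the family is linearly self-coverable. Finally, $m_2$ is finite for triangles \cite{KP} and for squares \cite{AKV}, so both have $m_k\le k\cdot2^{O(\log^*k)}$.

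\section{Concluding remarks}

We have shown that for splittable hypergraphs the quality of the initial two-coloring has no effect on the exponent of $m_k$. We do not know whether they satisfy $m_k=O(k)$. In the sparse case the only remaining loss is a constant factor for each of the $O(\log^*k)$ applications of Proposition~\ref{prop:balanced}.

The larger gap is between splittability and finite $m_2$. The tree of Section~\ref{sec:durations} shows that the two really differ, already for octants. If its depth exceeds $\beta/\alpha$ and $b$ is large, then a split must give both colors to every set of siblings. Some path to a leaf is then monochromatic, so the hypergraph is not $(\alpha,\beta)$-splittable. Our proofs need a single two-coloring to serve edges of very different sizes, most importantly in the tournament of Lemma~\ref{lem:repair}. A proof of the general conjecture along these lines would have to avoid this.

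\end{document}
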